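# Conformal rigidity without symmetry: optimal eigenvector certificates and the complexity of exact certification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu proved that conformal rigidity of a vertex-transitive graph is certified by one eigenvector. We extend this to all graphs. Group orbits are replaced by a combinatorial colouring computable in polynomial time, and the number of eigenvectors needed is at most one plus the treewidth of the quotient graph. This bound is attained for every treewidth. We also weaken Niu's multiplicity hypothesis and answer two questions from that paper. Finally, rigidity is decidable in polynomial time when the number of edge colours is bounded, whereas upper rigidity of Cayley graphs is polynomial-time equivalent to general semidefinite feasibility.

## 1. Introduction

Graphs are finite, simple and connected, with $n\ge2$ vertices. For an edge $e=uv$ put $b_e=\mathbf e_u-\mathbf e_v$. Let $L(w)=\sum_e w_eb_eb_e^T$ and $L=L(\mathbf 1)$. Consider weights $w\ge0$ with $\sum w_e=|E|$. The graph $G$ is *lower rigid* (rigid at $\lambda_2$) if $w=\mathbf 1$ maximizes $\lambda_2(L(w))$. It is *upper rigid* (rigid at $\lambda_n$) if $w=\mathbf 1$ minimizes $\lambda_n(L(w))$.

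Throughout, $\lambda\in\{\lambda_2,\lambda_n\}$, and $\mathcal E=\mathcal E_\lambda$ is the corresponding eigenspace of $L$. A *Gram certificate* is a positive semidefinite (psd) matrix $Z$ with range in $\mathcal E$ and $b_e^TZb_e=1$ for every edge. We use the criterion of Steinerberger and Thomas [ST, Prop. 4.3]: **$G$ is rigid at $\lambda$ if and only if it has a Gram certificate.**

### Previous results

Let $\Psi\le\operatorname{Aut}(G)$. For a real irreducible representation $U$, put $D=\operatorname{End}_\Psi U$ and $d=\dim_DU$, and let $m$ be the multiplicity of $U$ in $\mathcal E$. Niu's main theorem [N, §6] assumes
$$m\le d\quad\text{for every }U.\tag{N}$$
It concludes that the orbit-energy vectors of eigenvectors form a convex cone, so that rigidity is certified by one eigenvector. Condition (N) holds when $\Psi$ is vertex-transitive. Exact certificates are then sought by Gröbner bases, or by linear programming when all multiplicities are at most one.

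Separately, 1-walk-regular graphs are rigid, even without automorphisms [GST]. Assumpção, Coutinho and Godsil [ACG] characterize the stronger property of total conformal rigidity and decide it in polynomial time. Without symmetry reduction, optimal embeddings exist in dimension $\operatorname{tw}(G)+1$, where tw is treewidth [GHW, GHR].

Niu [N, §6.2] asks for a combinatorial property that unifies symmetry reduction with rigid graphs having few automorphisms. The same section leaves open whether a graph can have a one-eigenvector certificate while (N) fails for every subgroup.

### New results

A *colouring* $\pi$ consists of partitions $V_1,\dots,V_k$ of $V$ and $E_1,\dots,E_s$ of $E$. Let $I_a$ be the coordinate projection onto $V_a$, let $L_i=\sum_{e\in E_i}b_eb_e^T$, and let $\mathcal A_\pi$ be the algebra these matrices generate. Call $\pi$ **walk-equitable** if $\mathcal A=\mathcal A_\pi$ satisfies:

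> **(W)** For each $X\in\mathcal A$, the number $X_{vv}$ depends only on the class of $v$, and $b_e^TXb_e$ depends only on the class of $e$.

The following colourings are walk-equitable:

* the orbits of any $\Psi\le\operatorname{Aut}(G)$, since the commutant of $\Psi$ satisfies (W);
* the fibres and symmetrized edge relations of a coherent configuration in which $E$ is a union of basis relations, since its adjacency algebra satisfies (W);
* the trivial colouring of a 1-walk-regular graph.

Let $G/\pi$ be the simple graph on the vertex classes, with two classes adjacent when an edge joins them. Put $\ell(\varphi)=(\varphi^TL_i\varphi)_{i=1}^s$. A **$\pi$-certificate of size $r$** is a list $\varphi_1,\dots,\varphi_r\in\mathcal E$, zero vectors allowed, with
$$\ell(\varphi_1)+\dots+\ell(\varphi_r)=(|E_1|,\dots,|E_s|).$$
For an orbit colouring, this is Niu's orbit-isometric embedding.

**Theorem 1.** *Let $\pi$ be a walk-equitable colouring of any graph $G$, and let*
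$$r=\min\Big\{\operatorname{tw}(G/\pi)+1,\ \Big\lfloor\tfrac{\sqrt{8s+1}-1}{2}\Big\rfloor\Big\}\le k .$$
*Then $\{\ell(\varphi_1)+\dots+\ell(\varphi_r):\varphi_j\in\mathcal E\}$ is a convex cone, and $G$ is rigid at $\lambda$ if and only if it has a $\pi$-certificate of size $r$.*

The vertex-transitive theorem is the case of an orbit colouring with $k=1$. One eigenvector now suffices for every graph that is a union of relations of an association scheme, commutative or not. It also suffices whenever $s\le2$.

For the next statement put $\delta=\dim_{\mathbb R}D$ and $\eta(x)=x+\delta x(x-1)/2$. For a set $B$ of vertex orbits, let $m(B)$ be the multiplicity of $U$ in the restriction of $\mathcal E$ to those orbits.

**Theorem 2.** *For an orbit colouring, the conclusions of Theorem 1 hold for every $r\ge1$ such that each $U$ satisfies at least one of the following:*

* *(a) $m\le rd$;*
* *(b) some tree decomposition of $G/\pi$ has $m(B)\le rd$ for every bag $B$, and either $U$ is nontrivial or $\lambda=\lambda_n$;*
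* *(c) $s<\eta(rd+1)$, or else $s=\eta(rd+1)$ and $m\ne rd+1$.*

*The same holds for every walk-equitable colouring, with the blocks of §3 in place of representations.*

Condition (N) is (a) with $r=1$. Part (b) shows that it essentially needs to hold only locally. Part (c) shows, for example, that with three edge orbits one eigenvector suffices unless a one-dimensional real representation has multiplicity exactly two.

**Theorem 3 (sharpness).**

1. *For every $k\ge2$ and either choice of $\lambda$, some regular graph is rigid at $\lambda$, has $k$ vertex orbits under its full automorphism group, and has no certificate of size less than $k$ for any walk-equitable colouring.*
2. *For every $r\ge1$, some upper rigid graph with $\binom{r+1}2$ edge orbits has no such certificate at $\lambda_n$ of size less than $r$.*
3. *Some graph has a size-one orbit certificate at $\lambda_n$, although (N) fails at both $\lambda_2$ and $\lambda_n$ for every subgroup of $\operatorname{Aut}(G)$.*

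*Semidefinite feasibility* (SDF) asks whether a rational linear system on the entries of a symmetric matrix has a psd solution. It is not known to be in P.

**Theorem 4 (exact certification).**

1. *Every graph has a coarsest walk-equitable colouring, computable in polynomial time. If it has $s$ edge classes, lower and upper rigidity are decidable exactly in time $n^{O(s)}$. This is polynomial for vertex-transitive graphs of bounded degree.*
2. *Upper rigidity is polynomial-time many-one equivalent to SDF, even for Cayley graphs. Moreover, every bounded rational spectrahedron is affinely isomorphic over $\mathbb Q$ to the set of translation-invariant Gram certificates at $\lambda_n$ of some Cayley graph.*
3. *For some $c>0$ there are infinitely many upper rigid Cayley graphs with $\lambda_n\in\mathbb Z$ for which the entries of every Gram certificate generate a field of degree at least $2^{n^c}$ over $\mathbb Q$.*

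The graphs in our reduction are never lower rigid. Hence the hardness also holds for Niu's notion "lower or upper rigid". We do not prove hardness for lower rigidity alone. SDF was recently encoded in a different graph problem, concerning exact Max-Cut relaxations [MC].

## 2. Averaging without a group

Fix a transpose-closed matrix algebra $\mathcal A\supseteq\mathcal A_\pi$ satisfying (W). Let $\Pi$ be the orthogonal projection onto $\mathcal A$ for the trace inner product. Such projections are a standard tool in semidefinite programming; see [PP].

**Lemma 5.** *The map $\Pi$ preserves psd matrices. It sends $L(w)$ to $L(\bar w)$, where $\bar w$ is $w$ averaged over each edge class. Moreover, $G$ is rigid at $\lambda$ if and only if it has a $\pi$-certificate of some size.*

*Proof.* Let $Z\succeq0$. Then $\Pi Z$ is symmetric and each of its spectral projections $R$ lies in $\mathcal A$. Thus $\operatorname{tr}(R\,\Pi Z)=\operatorname{tr}(RZ)\ge0$, and so $\Pi Z\succeq0$. By (W), $L(w)-L(\bar w)$ is orthogonal to $\mathcal A$, while $L(\bar w)\in\mathcal A$.

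Factoring a Gram certificate gives a $\pi$-certificate. Conversely, given a $\pi$-certificate, put $Z=\sum\varphi_j\varphi_j^T$. The projection $P$ onto $\mathcal E$ is a polynomial in $L$, so it lies in $\mathcal A$. Hence $\operatorname{tr}((I-P)\Pi Z)=0$, and $\Pi Z$ has range in $\mathcal E$. Also $\operatorname{tr}(L_i\Pi Z)=|E_i|$. By (W), $\Pi Z$ is a Gram certificate. ∎

The weaker bound $k$ already has an explicit formula. Take a Gram certificate $Z\in\mathcal A$ and representatives $v_a\in V_a$, and put
$$\varphi_a=\sqrt{|V_a|}\;Z^{1/2}\mathbf e_{v_a}.$$
Since $Z^{1/2}L_iZ^{1/2}\in\mathcal A$, condition (W) gives $\sum_a\varphi_a^TL_i\varphi_a=\operatorname{tr}(L_iZ)=|E_i|$.

**Example.** Let $G_1$ be the strongly regular $(25,12,5,6)$ graph with trivial automorphism group used in [N], and let $G=G_1\,\square\,K_{10}$. Both factors have $\lambda_2=10$, so $\mathcal E_{\lambda_2}$ consists of sums $f(x)+g(y)$ of eigenvectors of the factors. Colouring edges by direction is walk-equitable with $k=1$. Scaling nonzero $f$ and $g$ gives a certificate of size one.

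No group gives such a certificate. Edges in the two directions lie in 5 and 8 triangles, so every automorphism preserves each copy of $K_{10}$. A size-one orbit certificate would therefore have $|f(x)-f(x')|=1$ on every edge of $G_1$, which is impossible on a triangle.

## 3. Proofs of Theorems 1 and 2

### Blocks

The structure theorem for transpose-closed real matrix algebras (see [MM]) gives an isometry
$$\mathbb R^V\cong\bigoplus_jD_j^{\,n_j\times d_j},\qquad D_j\in\{\mathbb R,\mathbb C,\mathbb H\}.$$
Under it, $\mathcal A=\bigoplus_jM_{n_j}(D_j)$ acts by left multiplication, and transposition becomes conjugate transposition.

Fix a block, write $D,d$ for $D_j,d_j$, and let $\hat X$ be the component of $X\in\mathcal A$ in that block. Let $N$ be the range of $\hat P$, and put
$$m=\dim_DN,\qquad m(B)=\operatorname{rank}_D\sum_{a\in B}\hat I_a\hat P .$$
When $\mathcal A$ is the commutant of $\Psi$, the blocks are the isotypic components and these parameters agree with those of §1.

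Choose coordinates in which the $\hat I_a$ are diagonal, so that each row belongs to one vertex class. Let $X$ lie in the summand $M_{n_j}(D)$ and satisfy $X=XI_a$. For $v\in V_a$, condition (W) gives $\operatorname{tr}(X^TX)=|V_a|\,\|X\mathbf e_v\|^2$. So $X\mapsto X\mathbf e_v$ embeds a space of real dimension $\delta n_j\operatorname{rank}\hat I_a$ in one of dimension $\delta n_jd$. Hence $\operatorname{rank}\hat I_a\le d$, and
$$m(B)\le|B|\,d.\tag{1}$$

The matrix $\mathbf 1\mathbf 1^T\in\mathcal A$ has real rank one. Thus $\mathbf 1$ lies in a block with $D=\mathbb R$ and $d=1$. We call it the *principal block*; it plays the role of the trivial representation. It equals $\mathcal A\mathbf 1$. This is the space of functions constant on vertex classes, because it contains each $I_a\mathbf 1$ and $(X\mathbf 1)_v=(X\mathbf 1\mathbf 1^T)_{vv}$.

Call a psd Hermitian matrix over $D$ *admissible* if its range lies in $N$. Put $\Lambda(Z)=(\operatorname{Re}\operatorname{tr}\hat L_iZ)_{i=1}^s$. A vector $\varphi=(Y_j)_j$ lies in $\mathcal E$ exactly when the columns of each $Y_j$ lie in $N_j$, and
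$$\ell(\varphi)=\sum_j\Lambda_j(Y_jY_j^*).$$
An admissible matrix of rank at most $rd$ is a sum of $r$ matrices $YY^*$, where each $Y$ has $d$ columns in $N$. Suppose that every block satisfies:

> **(∗)** For each admissible $Z$ there is an admissible $Z'$ of rank at most $rd$ with $\Lambda(Z')=\Lambda(Z)$.

Then every finite sum of vectors $\ell(\varphi)$ with $\varphi\in\mathcal E$ is a sum of $r$ of them. By Lemma 5, both conclusions of Theorem 1 follow.

### Rank reduction

**Lemma 6.** *Each of (a), (b), (c) implies (∗).*

Part (b) uses the gluing argument of psd matrix completion; see [LV]. Part (c) is the Barvinok–Pataki argument, with the borderline case of Au-Yeung–Poon [AP] and Barvinok [B].

*Proof.* Put $R=rd$. Case (a) is immediate.

(b) For each bag $B$, the principal submatrix of $Z$ on the rows belonging to $B$ has rank at most $m(B)\le R$. Write it as $Y_BY_B^*$, where $Y_B$ has $R$ columns.

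Two factorizations of one matrix with $R$ columns differ by right multiplication by a unitary matrix. We can therefore root the tree and successively make each $Y_B$ agree with its parent on their common rows. This gives a matrix $Y$ with $R$ columns such that $Z'=YY^*$ agrees with $Z$ on every bag.

For distinct nonadjacent classes, $I_aL_iI_b=0$. Hence $\Lambda(Z')=\Lambda(Z)$. Also $\operatorname{tr}Z'=\operatorname{tr}Z$, so
$$\operatorname{Re}\operatorname{tr}\big((\hat L-\lambda I)Z'\big)=0.$$
If $\lambda=\lambda_n$ or the block is not principal, then $\hat L-\lambda I$ is semidefinite with kernel $N$. Thus $Z'$ is admissible.

(c) Let $\mathcal F$ be the convex set of admissible $Z'$ with $\Lambda(Z')=\Lambda(Z)$. It is compact, because the coordinates of $\Lambda(Z')$ sum to $\lambda\operatorname{tr}Z'$.

Hermitian $x\times x$ matrices form a real space of dimension $\eta(x)$. An extreme point of $\mathcal F$ of rank $x$ therefore has $\eta(x)\le s$. Otherwise it could be perturbed in both directions by an element of $\ker\Lambda$ supported on its range. This settles the case $s<\eta(R+1)$.

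It remains to treat $s=\eta(R+1)$ and $m\ge R+2$. Replace $Z$ by an extreme point, and replace $N$ by an $(R+2)$-dimensional subspace containing its range. We may assume that $Z$ is positive definite on $N$: apply that case to $Z+\varepsilon I_N$ and take a convergent subsequence as $\varepsilon\to0$. Now
$$\dim\mathcal F\ge\eta(R+2)-\eta(R+1)=1+\delta(R+1).$$

Suppose $\mathcal F$ has no point of rank at most $R$. Then each relative boundary point has a one-dimensional kernel in $N$. Taking kernels defines a continuous map from a sphere of dimension at least $\delta(R+1)$ to the projective space $D\mathrm P^{R+1}$, which has real dimension $\delta(R+1)$.

This map is injective. Indeed, the line through two points with the same kernel would leave the compact set $\mathcal F$ at a point of smaller rank. By invariance of domain, the map is a homeomorphism. But $D\mathrm P^{R+1}$ is not a sphere for $R\ge1$. ∎

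This proves Theorem 2. On the principal block, $L-\lambda_2I$ is indefinite, so gluing does not apply. The next lemma is a form of the rotational dimension bound of Göring, Helmberg and Wappler [GHW]. We give a direct Perron–Frobenius proof, in the style of van der Holst's lemma for the Colin de Verdière invariant.

**Lemma 7.** *For $\lambda=\lambda_2$, the principal block satisfies (∗) with $r=\tau+1$, where $\tau=\operatorname{tw}(G/\pi)$.*

*Proof.* Put $Q=G/\pi$. Write $S=\hat L-\lambda_2I$ in the basis of normalized class indicators. Its off-diagonal entries are negative on edges of $Q$ and zero elsewhere. It is psd on $\mathbf 1^\perp$, and $N=\ker S\subseteq\mathbf 1^\perp$. Write $S_C$ for the principal submatrix on $C$.

Since $S$ has just one negative eigenvalue, if $C,C'$ are disjoint and nonadjacent, then at least one of $S_C,S_{C'}$ is psd.

Take a tree decomposition of width $\tau$ in which adjacent bags are not nested. Adjacent bags then meet in at most $\tau$ vertices. Each tree edge $BB'$ splits $Q-(B\cap B')$ into two nonadjacent sides. Orient it away from a side on which $S$ is psd, and let $B$ be a sink. Every component $C$ of $Q-B$ has $S_C\succeq0$ and has at most $\tau$ neighbours outside $C$.

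If all these $S_C$ are nonsingular, a vector of $N$ vanishing on $B$ is zero. Then $m\le\tau+1$ and we are done.

Otherwise choose $C$ with $S_C$ singular, and let $W$ be its set of outside neighbours. By Perron–Frobenius, $\ker S_C$ is spanned by a positive vector $x_1$. Extend it by zero and normalize so that $\langle x_1,\mathbf 1\rangle=1$. The vector $Sx_1$ is supported on $W$, and it is nonzero because $x_1\notin\mathbf 1^\perp$. As $N\perp Sx_1$, the restriction of $N$ to $W$ has dimension at most $\tau-1$.

If $z$ vanishes on $W$, then $z'=z-\langle z,\mathbf 1\rangle x_1$ is orthogonal to $\mathbf 1$, and $z^TSz=z'^TSz'\ge0$. Thus $S$ is psd on every component of $Q-W$. Let $x_1,\dots,x_p$ be the positive kernel vectors of the singular components, normalized as above. The vectors of $N$ vanishing on $W$ are exactly the sums $\sum t_ix_i$ with $\sum t_i=0$.

Factor $Z=YY^T$, and multiply $Y$ on the right by an orthogonal matrix so that at most $\tau-1$ columns are nonzero on $W$. This gives
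$$Z=Z_1+\sum_{i,j}\langle v_i,v_j\rangle\,x_ix_j^T,\qquad\sum_iv_i=0,$$
where $Z_1$ is admissible of rank at most $\tau-1$ and the $v_i$ are Euclidean vectors.

The $x_i$ have disjoint nonadjacent supports, so $\Lambda$ of the second term depends only on the lengths $\|v_i\|$. No length exceeds the sum of the others. Hence there are vectors in the plane with these lengths and with sum zero. Substituting them gives an admissible $Z'$ of rank at most $\tau+1$. ∎

*Proof of Theorem 1.* For $r=\operatorname{tw}(G/\pi)+1$, use (1), Lemma 6(b) and Lemma 7. For $r=\lfloor(\sqrt{8s+1}-1)/2\rfloor$ we have $s<\binom{r+2}2\le\eta(rd+1)$, so Lemma 6(c) applies. ∎

## 4. Proof of Theorem 3

Here $\times$ denotes the categorical product of graphs. The following construction prevents any walk-equitable colouring from merging prescribed edge orbits.

**Lemma 8.** *Let $G_0$ be arc-transitive, with adjacency matrix $A_0$. Let $\Sigma\le\operatorname{Aut}(G_0)$ be an elementary abelian 2-group acting freely on vertices, with edge orbits $M_1,\dots,M_p$. There is a connected regular graph $G$ on $V(G_0)\times\Omega$, for some finite set $\Omega$, with these properties.*

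1. *Every edge lies over an edge of $G_0$, with equally many over each. Also $\Sigma\times\Theta\le\operatorname{Aut}(G)$ for a transitive group $\Theta$ on $\Omega$.*
2. *A positive multiple $A$ of the adjacency matrix acts as $A_0$ on functions constant on the fibres $\{u\}\times\Omega$, and has norm at most $1/2$ on their orthogonal complement.*
3. *Each edge class of any walk-equitable colouring lies over a single $M_i$.*

*Proof.* Each $M_i$ is a matching. Indeed, if $g\ne1$ sends $uv$ to an edge containing $u$, then $gv=u$, and hence $gu=v$. So the adjacency matrix $A_i$ of $M_i$ satisfies $A_i^3=A_i$.

For $t\ge2$ let $F_t=K_{t+1}\times\dots\times K_{2t}$. This graph is vertex-transitive. Its degree is half its order, since $\prod_{j=t+1}^{2t}(1-1/j)=1/2$. The nontrivial eigenvalues of its random-walk matrix have modulus at most $1/t$. At adjacent vertices, the cube of that matrix has entry $\gamma_t/|V(F_t)|$, where
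$$\gamma_t=\prod_{j=t}^{2t-1}(1+j^{-3}).$$
Since $\gamma_t>1$ and $\gamma_t\to1$, we can choose $t_1,\dots,t_p$ with distinct $\gamma_{t_i}$.

Put $\Omega=\prod_iV(F_{t_i})$. Join $(u,x)$ to $(v,y)$ when $uv\in M_i$ and $x_i\sim y_i$. The graph is regular and satisfies property 1. Let $A$ be its adjacency matrix multiplied by $2/|\Omega|$. Then
$$A=A_0\otimes P_0+\sum_{i=1}^pA_i\otimes R_i.$$
Here $P_0$ projects onto constants. The operator $R_i$ acts as the random walk on mean-zero functions of $x_i$, and is zero on their orthogonal complement. These subspaces are mutually orthogonal and $\|R_i\|\le1/2$. This gives property 2, and hence connectedness.

Finally, $A^3=A_0^3\otimes P_0+\sum A_i\otimes R_i^3$ has constant diagonal. Its entry on an edge over $uv\in M_i$ is $(A_0^3(u,v)+\gamma_{t_i}-1)/|\Omega|$, and $A_0^3(u,v)$ is the same for all edges. So $b_e^TA^3b_e$ determines $i$. Since $G$ is regular, $A$ lies in every $\mathcal A_\pi$, and property 3 follows. ∎

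**Part 1.** For $\lambda_n$, apply Lemma 8 to $G_0=K_{4k}$ with a free action of $\mathbb Z_2^2$. For $\lambda_2$, apply it to $G_0=K_{4k}\times K_2$ with $\Sigma=\mathbb Z_2^2\times\mathbb Z_2$. The relevant adjacency eigenvalues are $-1$ and $1$ respectively. Hence $\mathcal E$ is pulled back from $G_0$. It consists of the functions $f(u)$, respectively $\sigma f(u)$ with $\sigma=\pm1$, where $\sum_uf(u)=0$.

In both cases every Gram certificate of $G_0$ has rank $4k-1$. In the first case it describes $4k$ equidistant points. In the second it describes vectors with $\sum p_u=0$ and $\|p_u+p_v\|^2=1$ for $u\ne v$. Summing over $v\ne u$ gives
$$(4k-4)\|p_u\|^2+\sum_v\|p_v\|^2=4k-1.$$
So the norms are equal, and the points again form a regular simplex. Conversely, a suitably scaled centred simplex gives a certificate, so $G$ is rigid.

By properties 1 and 3, a $\pi$-certificate of size $r$, viewed on $G_0$, has total energy $|M_i|$ on each $M_i$. Averaging $\sum\varphi_j\varphi_j^T$ over $\Sigma$ gives a Gram certificate of $G_0$. Its rank is at most $4r$, since the extra factor $\mathbb Z_2$ acts on $\mathcal E$ by $-1$. Therefore $r\ge k$.

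The full automorphism group has at most $k$ vertex orbits by property 1. By Theorem 1 it has exactly $k$, and the quotient has treewidth $k-1$.

**Part 2.** Take a complete multipartite graph with $r+1$ parts of distinct sizes. It has $\binom{r+1}2$ edge orbits, and $\mathcal E_{\lambda_n}$ consists of the mean-zero functions constant on parts. A translated regular simplex shows that it is upper rigid.

Any walk-equitable colouring separates the parts, because their degrees $L_{vv}$ differ. It then separates edges joining different pairs of parts, using the numbers $b_e^TI_ab_e$. A certificate of size $r'$ therefore gives $r+1$ equidistant points in $\mathbb R^{r'}$, so $r'\ge r$.

**Part 3.** Apply Lemma 8 to $G_0=K_4\times K_4$ on $\Sigma\times\Sigma$, with $\Sigma=\mathbb Z_2^2$ acting diagonally. The eigenvalues of $A_0$ are $9,1,-3$, with multiplicities $1,9,6$. Thus $\dim\mathcal E_{\lambda_2}=9$ and $\dim\mathcal E_{\lambda_n}=6$.

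The function $\varphi(u,v)=\sqrt2\,(1_{u=0}-\tfrac14)$ lies in $\mathcal E_{\lambda_n}$. Its mean energy over the $\Sigma$-translates of any edge is 1. So it is a certificate for $\Sigma\times\Theta$, and hence for $\operatorname{Aut}(G)$.

The fibres are the common level sets of $\mathcal E_{\lambda_n}$, so $\operatorname{Aut}(G)$ induces a group $\Sigma'$ of automorphisms of $G_0$. By property 3, $\Sigma'$ preserves every matching $M_i$. Since $G_0$ is connected, $\Sigma'$ acts freely. For $g\neq0$ it preserves the four vertices covered by the orbit of $\{(0,0),(g,g)\}$, so $|\Sigma'|\le4$.

Every subgroup of $\operatorname{Aut}(G)$ therefore acts on both eigenspaces through a group of order at most 4. Condition (N) would embed the eigenspace in the regular representation of that group. This is impossible in dimensions 6 and 9. ∎

## 5. Proof of Theorem 4

### Part 1

Start with the trivial colouring $\pi$. Compute a basis of $\mathcal A_\pi$ by repeatedly multiplying by generators and keeping linearly independent products. Products of length at most $n^2$ suffice. Split the classes according to the values $X_{vv}$ and $b_e^TXb_e$ on this basis, and repeat until nothing changes. This takes polynomial time and ends at a walk-equitable colouring.

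If a walk-equitable $\pi'$ refines the current $\pi$, then $\mathcal A_\pi\subseteq\mathcal A_{\pi'}$, so $\pi'$ also refines the next colouring. Hence the result is the coarsest one.

By Lemma 5, averaging weights over classes cannot raise $\lambda_n$ or lower $\lambda_2$. So $G$ fails to be upper rigid exactly when there are $w\in\mathbb R^s_{\ge0}$ and $t\in\mathbb R$ with
$$\sum w_i|E_i|=|E|,\qquad tI-\sum w_iL_i\succeq0,\qquad tI-L\not\succeq0.$$
For lower rigidity use instead the matrices $\sum w_iL_i-tP_\perp$ and $L-tP_\perp$, where $P_\perp=I-\mathbf 1\mathbf 1^T/n$.

A symmetric matrix $X$ is psd if and only if all coefficients of $\det(xI+X)$ are nonnegative. We obtain an existential sentence in $s+1$ variables with $O(n^2)$ polynomials of degree at most $n$. These can be computed by interpolation in time $n^{O(s)}$.

Renegar's algorithm [R] decides a sentence with $p$ polynomials of degree at most $\Delta$ in $\nu$ existential variables in time $(p\Delta)^{O(\nu)}$, times a polynomial in the coefficient length. This gives time $n^{O(s)}$; compare [PK]. In a vertex-transitive graph, $s$ is at most the degree.

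### Part 2

Upper rigidity is equivalent to feasibility of the rational system
$$Z\succeq0,\qquad\operatorname{tr}Z=1,\qquad tI\succeq L,\qquad b_e^TZb_e=t/|E|\quad(e\in E).$$
Indeed, these conditions give $\operatorname{tr}(LZ)=t\ge\lambda_n$, which forces the range of $Z$ into $\mathcal E_{\lambda_n}$. So upper rigidity reduces to SDF.

For the converse, we first make the instance bounded by repeated squaring, a device also used in [MC, Lemma 7.2]. A feasible SDF instance has a solution of trace at most $2^{2^p}$, where $p$ is a fixed polynomial in the input size [PK]. Multiply the right-hand sides of its equations by a new variable $x_p$, and impose
$$\operatorname{tr}X\le1,\qquad x_0=\tfrac12,\qquad x_i^2\le x_{i+1}\le1\quad(0\le i<p).$$
These are semidefinite constraints. They allow exactly the values $x_p\in[2^{-2^p},1]$, so feasibility is unchanged.

Write the new system in standard form, and scale it so that every solution satisfies $X\preceq2I$. Substituting $C=X-I$, it suffices to treat sets
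$$\mathcal K=\{C:\ \|C\|_{\rm op}\le1,\ C\text{ satisfies given rational affine equations}\}.$$
Every bounded rational spectrahedron also has this form, after scaling and translation. Below, $\cong$ means affine isomorphism over $\mathbb Q$.

**Step 1: a completion problem with small integer entries.**

Clear denominators, and write each equation as $\sum a_iy_i=0$, where the $y_i$ are entries of $C$ or the constant 1. For a suitable $b$, the quantity $2^{-b}\sum a_iy_i$ is computed from the $y_i$ and 0 by polynomially many gates
$$x=\pm y,\qquad 2x=y+z.$$
To do so, use the binary expansion of each $a_i$, followed by a binary tree of averages. All values lie in $[-1,1]$. By inserting copies, arrange that every averaging gate involves three distinct gate outputs.

Append the constants and gate outputs to $C$ as $1\times1$ diagonal blocks. The resulting matrix $\tilde C$ is a contraction. Its off-block entries, constants and final outputs are prescribed to be 0 or 1. The entries involved in any gate lie in different diagonal blocks. Hence the gate equation has the form $\alpha^T\tilde C\beta=0$, where $\alpha,\beta$ have at most three nonzero entries, all in $\{\pm1,\pm2\}$.

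Contractions are exactly the matrices $(\langle u_i,v_j\rangle)$ for two orthonormal systems. For each gate introduce two further vectors $u,v$ and prescribe
$$\langle u,u_i\rangle=\alpha_i,\quad\|u\|^2=\|\alpha\|^2,\quad\langle v,v_j\rangle=\beta_j,\quad\|v\|^2=\|\beta\|^2,\quad\langle u,v\rangle=0.$$
These conditions say precisely that $u=\sum\alpha_iu_i$, $v=\sum\beta_jv_j$ and $\alpha^T\tilde C\beta=0$. Add one vector orthogonal to all the others, so that the squared lengths sum to a polynomially bounded power of two $2^t$, with $t\ge2$.

Thus $\mathcal K$ is isomorphic to the set of psd completions $M$ of a partial integer matrix. Its diagonal is prescribed and sums to $2^t$. Its prescribed off-diagonal entries have modulus at most 2.

**Step 2: positive definite functions on a group.**

Index the rows of $M$ by points of $\{(x,x^3)\}\subset W=\mathbb F_{2^\nu}^2$, with $\nu$ as small as possible. Different two-element subsets of this set have different sums. Indeed, $x+y\ne0$ and $x^3+y^3$ determine $xy$. Pad $M$ with zeros to a $W\times W$ matrix.

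Let $H$ be the real Pauli group. It consists of the matrices $\mathbf e_u\mapsto\pm\chi(u)\mathbf e_{u+x}$, where $x\in W$ and $\chi$ is a character of $W$. It has order $2|W|^2$. Up to sign, its elements form an orthogonal basis of $\mathbb R^{W\times W}$.

Call $F:H\to\mathbb R$ *positive definite* if $(F(g^{-1}h))_{g,h}$ is symmetric and psd. The formula
$$F(h)=2^{-t}\operatorname{tr}(Mh)$$
identifies psd matrices $M$ with positive definite functions satisfying $F(-I)=-F(I)$. To see this, note that the last equation forces $F(-h)=-F(h)$ for positive definite $F$. So $F$ extends to a transpose-invariant linear functional on matrices. Positive definiteness then says $\operatorname{tr}(MX^TX)\ge0$ for all $X$.

Define a set $T\subset H$ and prescribed values $F_0$ as follows.

* Include all diagonal elements, with the values given by the prescribed diagonal of $M$. These values determine that diagonal, and they include $F_0(\pm I)=\pm1$.
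* For each prescribed off-diagonal entry $M_{uv}$ from Step 1, include translation by $u+v$, with value $2^{1-t}M_{uv}$.
* Include all skew-symmetric elements, with value 0. This imposes no condition on $M$.

The set $T$ is closed under inversion and $F_0(h^{-1})=F_0(h)$. It generates $H$, because each nonzero translation part occurs in a skew-symmetric element. All values of $F_0$ lie in $2^{-t}\mathbb Z\cap[-1,1]$. We have shown that
$$\mathcal K\cong\{F\text{ positive definite on }H:\ F|_T=F_0\}.\tag{2}$$

**Step 3: a weighted Cayley graph.**

A *test* is a pair $(h,c)$ with $h\in T$, $c\in\{-2,\dots,2\}^{t+1}$ and $\sum_{l=0}^tc_l2^{-l}=F_0(h)$. Fix one test for each $h\in T\setminus\{1\}$, using the same $c$ for $h$ and $h^{-1}$. For $h=1$ fix the $t+1$ tests
$$c=\mathbf e_0,\qquad c=\mathbf e_1+\dots+\mathbf e_{l-1}+2\mathbf e_l\quad(1\le l\le t).\tag{3}$$
Only these fixed tests are used below.

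Put $\theta=11/25$, $N_0=61$ and $N_1=\dots=N_t=50$. Let
$$\Gamma_0=H\times\{\pm1\}\times\prod_{l=0}^t\mathbb Z_3^{N_l}.$$
We call the coordinates of $\mathbb Z_3^{N_l}$ *level $l$*. Let $\mu$ be the law of the following random element $(h,\sigma,a)$.

1. With probability $\theta$, take the test $(1,\mathbf e_0)$ and $\sigma=-1$. Otherwise take a uniform test $(h,c)$ and an independent uniform sign $\sigma$.
2. Choose $a$ uniformly among the vectors having exactly $2-\sigma c_l$ zeros in each level $l$.

The measure $\mu$ is invariant under inversion. Put $(A_\mu\varphi)(x)=\sum_g\mu(g)\varphi(xg)$.

Let $\chi$ be a character of $\{\pm1\}\times\prod_l\mathbb Z_3^{N_l}$. Write $\sigma^\varepsilon$ for its sign part, and $\mathcal I$ for the set of $\mathbb Z_3$-coordinates on which it is nontrivial. On $\mathbb C^H\otimes\chi$, the operator $A_\mu$ acts as
$$\mathbb E\Big[\sigma^\varepsilon\,(-\tfrac12)^{\#\{i\in\mathcal I:\,a_i\ne0\}}\,\rho(h)\Big],$$
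where $\rho$ is the right regular representation. There are four cases.

* **$\mathcal I=\emptyset$, $\varepsilon=0$.** All eigenvalues are at least $2\theta-1>-\theta$. The eigenvalue 1 is simple, since $T$ generates $H$.
* **$\mathcal I=\emptyset$, $\varepsilon=1$.** The operator is $-\theta I$.
* **$|\mathcal I|\ge2$.** Each coordinate vanishes with probability at most $4/50$. Considering two coordinates of $\mathcal I$ bounds the norm by $\frac14+\frac8{50}<\theta$.
* **$\mathcal I=\{i\}$, with $i$ in level $l$.** Given the test and sign, the middle factor has mean
$$-\frac12+\frac{3(2-\sigma c_l)}{2N_l}\in[-\tfrac12,0).$$
For $\varepsilon=1$, the norm is at most $\frac\theta2+\frac3{50}<\theta$. For $\varepsilon=0$, the operator is a combination of the $\rho(h)$, $h\in T$, with negative coefficients. These sum to $-\frac12+\frac3{50}=-\theta$, since $\mathbb E[2-\sigma c_l]/N_l=1/25$ in every level. Its norm is therefore $\theta$, and its $(-\theta)$-eigenvectors are exactly the constants.

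So the least eigenvalue of $A_\mu$ is $-\theta$. Its eigenspace consists of the functions $\sigma u(h)+\sum_ig_i(a_i)$, where $u$ is arbitrary and each $g_i$ has mean zero.

Let $Z(x,y)=f(x^{-1}y)$ be a translation-invariant symmetric matrix with range in this eigenspace. Then $f$ lies in the eigenspace and is invariant under inversion, so
$$f(h,\sigma,a)=\sigma F(h)+\sum_iy_i\big(1_{a_i=0}-\tfrac13\big).$$
The summands give matrices with orthogonal ranges. Thus $Z\succeq0$ exactly when $F$ is positive definite and all $y_i\ge0$.

All edges have equal length exactly when $f$ is constant on $\operatorname{supp}\mu$. Moving a zero within a level shows that this forces $y_i$ to equal a common value $z_l$ on level $l$. On elements arising from the test $(h,c)$ and sign $\sigma$, we then have
$$f=\sigma\Big(F(h)-\sum_lc_lz_l\Big)+\sum_l(2-N_l/3)z_l.$$
Both signs occur for every test. So $f$ is constant if and only if $F(h)=\sum c_lz_l$ for every test. The tests (3) say that $z_l=2^{-l}F(1)$ for all $l$. The remaining tests then say that $F|_T=F(1)F_0$.

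The common squared edge length is
$$2F(1)\Big(1+\sum_l2^{-l}(N_l-2)\Big),$$
a fixed positive rational multiple of $F(1)$. By (2), the invariant psd matrices with range in the least eigenspace and with unit edge lengths form a set isomorphic to $\mathcal K$.

**Step 4: removing the weights.**

Let $p$ now denote the number of tests. The integer $Q=50p\,(2^{61}\,61!)^{t+1}$ is a common denominator for $\mu$. Both $Q$ and $|\Gamma_0|$ are polynomially bounded, because $2^t$ is.

Write $Q\mu$ as a sum of indicator functions of at most $Q$ sets $S_i=\{g_i,g_i^{-1}\}$, with repetitions allowed. Choose a power of two $q$ with $Q\le q<2Q$, and distinct lines $\ell_i$ through the origin of $\mathbb F_q^2$. Define the simple graph
$$G=\operatorname{Cay}\Big(\Gamma_0\times\mathbb F_q^2,\ \bigcup_iS_i\times(\ell_i\setminus\{0\})\Big).$$

On functions of the $\Gamma_0$-coordinate, its adjacency matrix acts as $(q-1)QA_\mu$. A nontrivial character of $\mathbb F_q^2$ sums to $q-1$ on at most one punctured line, and to $-1$ on all the others. So on the orthogonal complement of those functions, the adjacency matrix has norm at most
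$$2q+Q<\theta(q-1)Q.$$

Thus $G$ is connected, and $\mathcal E_{\lambda_n}$ is the eigenspace found in Step 3. Its invariant Gram certificates form a set isomorphic to $\mathcal K$. Any Gram certificate can be averaged to an invariant one. Therefore $G$ is upper rigid if and only if $\mathcal K\ne\emptyset$. Every step takes polynomial time, which proves part 2.

We also check that $G$ is never lower rigid. The average of $\rho(h)$ over a uniform test has trace $|H|(t+1)/(|T|+t)>1$. It therefore has a positive eigenvalue on mean-zero functions, and $A_\mu$ has a nontrivial eigenvalue greater than $\theta$. By the norm bounds above, every $\lambda_2$-eigenvector of $G$ depends only on the $H$-coordinate. Edges with $h=1$ then have length zero, so no Gram certificate at $\lambda_2$ exists.

### Part 3

Consider nonnegative variables satisfying the semidefinite constraints
$$x_0=2,\quad y_0=\tfrac12,\quad x_{i+1}^2\le x_i,\quad y_{i+1}^2\le y_i\quad(0\le i<p),\qquad x_py_p\ge1.$$
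The two chains give $x_p\le2^{1/2^p}$ and $y_p\le2^{-1/2^p}$. Hence the solution is unique, and $x_p=2^{1/2^p}$ has degree $2^p$ over $\mathbb Q$.

Steps 1–4 produce an upper rigid Cayley graph with $n\le p^{O(1)}$ vertices and $\lambda_n=(1+\theta)(q-1)Q\in\mathbb Z$. Group averaging and all the isomorphisms above are defined over $\mathbb Q$. So $x_p$ lies in the field generated by the entries of any Gram certificate. That field has degree at least $2^p\ge2^{n^c}$. ∎
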